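\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symmetric hyperbolic systems]{Sharp loss of derivatives for symmetric hyperbolic systems and the insufficiency of Brenner's rank condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Brenner's necessary condition for $L^p$ estimates of symmetric hyperbolic systems is not sufficient for any $p\neq2$. We also find the optimal dimension-free loss of derivatives for $N\times N$ systems: for all $0<p\le\infty$ when the coefficients are Hermitian, and for $0<p\le1$ and $p=\infty$ when they are real.
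\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The Fourier transform on $\R^n$ is normalized by $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Fix $N\ge2$, Hermitian $N\times N$ matrices $A_1,\dots,A_n$, and a complex $N\times N$ matrix $B$. We consider the symmetric hyperbolic system
\begin{equation*}
\partial_tu+\sum_{j=1}^nA_j\partial_{x_j}u=Bu,\qquad u(0,\cdot)=f,
\end{equation*}
and call it \emph{real} if all the $A_j$ are real. The solution operator $Tf:=u(1,\cdot)$ has the Fourier multiplier
\begin{equation*}
m(\xi):=e^{-iA(\xi)+B},\qquad A(\xi):=\xi_1A_1+\dots+\xi_nA_n.
\end{equation*}
For $0<p\le\infty$ put $\delta_p:=|1/p-1/2|$ and define the loss of derivatives by
\begin{equation*}
\sigma_p(T):=\inf\big\{\sigma:\ T\text{ is bounded from }B_p^{\sigma,p}\text{ to }B_p^{0,p}\big\}.
\end{equation*}
For $1<p<\infty$ the infimum is the same if these Besov spaces are replaced by the Sobolev space $L^p_\sigma$ and by $L^p$.

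Brenner \cite{Br1} proved that $T$ is bounded on $L^p$, $p\ne2$, only if the $A_j$ commute; see also \cite{GR}. On the other hand, the entries of $m$ belong to H\"ormander's class $\mathcal S^0_{0,0}$, so that $\sigma_p(T)\le n\delta_p$; see \cite{Br2,Hi,Pa}. For eigenvalues of constant multiplicity this improves to $(n-1)\delta_p$, by the work of Miyachi \cite{Mi}, Peral \cite{Pe}, and Seeger, Sogge and Stein \cite{SSS}. That bound has been extended to some classes of systems with smooth eigenvalues of variable multiplicity \cite{KR,RS}.

A general lower bound was found by Brenner \cite{Br2} in 1973. The eigenvalues of $A(\xi)$ are smooth on the open dense set where their multiplicities are locally constant. The \emph{rank} $r$ of the system is the largest rank of their Hessians on this set.

\begin{thmA}
Let $1\le p\le\infty$. Then $\sigma_p(T)\ge r\delta_p$.
\end{thmA}

Equality holds when $r=0$. By \cite{SSS} it also holds when the multiplicities and the ranks of the Hessians are constant on $\R^n\setminus\{0\}$. This leaves the question whether $\sigma_p(T)=r\delta_p$ for every symmetric hyperbolic system, at least when $B=0$. We know of no earlier answer.

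Theorem A takes no account of the frequencies at which eigenvalues cross. These produce the singularities of conical refraction \cite{Lu}, which are weaker than the main wave front when measured in $L^2$. We show that they can be much stronger when measured in $L^p$, so the answer is negative, even for generic real systems. We first state the upper bounds, whose exponents do not depend on $n$.

\begin{theorem}\label{herm}
Let $0<p,q\le\infty$, $s\in\R$, and $\sigma=(2N-2)\delta_p$. Then $T$ is bounded
\begin{enumerate}
\item from $B_p^{s+\sigma,q}$ to $B_p^{s,q}$,
\item from $F_p^{s+\sigma,p}$ to $F_p^{s,q}$ if $2<p<\infty$,
\item from $F_p^{s+\sigma,q}$ to $F_p^{s,p}$ if $1<p<2$.
\end{enumerate}
In particular, $T$ maps $L^p_\sigma$ into $L^p$ for $1<p<\infty$.
\end{theorem}

For real systems the relevant exponent is not a fixed multiple of $\delta_p$. Set
\begin{equation*}
\omega_N(p):=\max\big\{(N-1)\delta_p,\ (2N-2)\delta_p-1\big\}.
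\end{equation*}

\begin{theorem}\label{real}
Let $0<p,q\le\infty$ and $s\in\R$, and suppose the system is real. Then $T$ is bounded from $B_p^{s+\sigma,q}$ to $B_p^{s,q}$ in each of the following cases:
\begin{enumerate}
\item $p\in(0,1]\cup\{\infty\}$, $(N-1)\delta_p\ne1$, and $\sigma=\omega_N(p)$,
\item $1<p<\infty$, $N\ge4$, and $\sigma=(2N-4)\delta_p$,
\item $N\le3$ and $\sigma>\omega_N(p)$.
\end{enumerate}
If $N\ge4$, the convolution kernel of $T$ is a distribution of order at most $N-2$.
\end{theorem}

The next two theorems give the lower bounds. In them, ``almost every'' refers to Lebesgue measure.

\begin{theorem}\label{sharpherm}
Let $n\ge2N-1$ and $B=0$. For almost every $n$-tuple of Hermitian matrices, $\sigma_p(T)=(2N-2)\delta_p$ for all $0<p\le\infty$.
\end{theorem}

\begin{theorem}\label{sharpreal}
Let $n\ge2N-1$ and $B=0$. For almost every $n$-tuple of real symmetric matrices, the rank is $r=N-1$, and
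\begin{equation*}
\sigma_p(T)\ge\omega_N(p)=\max\{r\delta_p,\ 2r\delta_p-1\},\qquad 0<p\le\infty.
\end{equation*}
Equality holds if $0<p\le1$, if $p=\infty$, or if $N\le3$.
\end{theorem}

Thus, for each $p\ne2$, the inequality in Theorem A is strict for these systems as soon as $N>1+1/\delta_p$. Together with Theorem \ref{real}, this also shows that $\sigma_p(T)/(r\delta_p)\to2$ as $N\to\infty$. A concrete example on $\R^7$ is
\begin{equation}\label{example}
A(\xi)=\begin{pmatrix}
\xi_1&\xi_2&\xi_3&\xi_4\\
\xi_2&-\xi_1&\xi_5&\xi_6\\
\xi_3&\xi_5&\xi_7&0\\
\xi_4&\xi_6&0&\xi_7
\end{pmatrix},\qquad B=0.
\end{equation}
It has $r\le3$ and $\sigma_1(T)=\sigma_\infty(T)=2$, and $\sigma_p(T)>r\delta_p$ whenever $p<6/5$ or $p>6$.

\begin{remark}
For real systems with $N\ge4$ and $1<p<\infty$, $p\neq 2$, our upper and lower bounds differ, by at most $1-2\delta_p$. We have not determined the exact exponent in that range.
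\end{remark}

The proofs rest on a version of Nelson's integral formula for the exponential of a matrix \cite{Ne,Je}, which essentially contains the case $p=1$ of Theorem \ref{herm}. For real matrices we show that the leading term of this formula can be integrated by parts once, and we control the singular coefficients that arise. Theorem \ref{herm} (2) uses a sharp maximal function and an $L^\infty$ estimate for local averages, in the manner of \cite{PRS} and \cite{Pa}. For Theorem \ref{sharpreal} we combine the integration by parts with localization at a double eigenvalue, in the sense of Atiyah, Bott and G\aa rding \cite{ABG}.

Section \ref{prelim} collects the tools. Theorems \ref{herm} and \ref{real} are proved in Sections \ref{secherm} and \ref{secreal}, and the lower bounds in Section \ref{secsharp}.

Throughout, $\Sp$ is the unit sphere of $\C^N$ with normalized surface measure $dv$, and $\langle\cdot,\cdot\rangle$ is the Hermitian inner product. We write $\adj X$ for the adjugate of a matrix $X$, and $l(P)$ for the side length of a cube $P$. Function spaces consist of $\C^N$-valued distributions. Implicit constants may depend on the system and on the exponents.

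\section{\textbf{Preliminaries}}\label{prelim}

\subsection{Function spaces}
Choose a Schwartz function $\phi_0$ with $\widehat{\phi_0}=1$ for $|\xi|\le1$ and $\widehat{\phi_0}=0$ for $|\xi|\ge2$. Put $\widehat\phi(\xi):=\widehat{\phi_0}(\xi)-\widehat{\phi_0}(2\xi)$, which equals $1$ on the unit sphere, and $\widehat{\phi_k}(\xi):=\widehat\phi(2^{-k}\xi)$ for $k\ge1$. Let $\Lambda_kf:=\phi_k*f$ and $\widetilde\Lambda_k:=\sum_{|j-k|\le1}\Lambda_j$. The quasi-norms of $f$ in $B_p^{s,q}$ and, for $p<\infty$, in $F_p^{s,q}$ are those of $\{2^{ks}\Lambda_kf\}_{k\ge0}$ in $l^q(L^p)$ and $L^p(l^q)$, respectively.

If $0<p\le1$ and $\widehat g,\widehat h$ are supported in $\{|\xi|\le C2^k\}$, then \cite[Section 1.5]{Tr}
\begin{equation}\label{conv}
\|g*h\|_{L^p}\lesssim2^{kn(1/p-1)}\|g\|_{L^p}\|h\|_{L^p}.
\end{equation}

\subsection{Reduction to kernel estimates}
The energy inequality gives $\|m(\xi)\|\le e^{\|B\|}$, so $T$ is bounded on $L^2$. Define
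\begin{equation*}
\widehat{K_k}:=m\widehat{\phi_k},\qquad\kappa_p(k):=2^{kn(1/p-1)}\|K_k\|_{L^p}.
\end{equation*}

\begin{lemma}\label{reduction}
\begin{enumerate}
\item We have $\|\Lambda_kTf\|_{L^p}\lesssim\kappa_p(k)\|\widetilde\Lambda_kf\|_{L^p}$ for $0<p\le1$, and $\|\Lambda_kTf\|_{L^p}\lesssim\kappa_1(k)^{2\delta_p}\|\widetilde\Lambda_kf\|_{L^p}$ for $1\le p\le\infty$.
\item Let $0<p\le2$. If $\kappa_p(k)\gtrsim2^{k\sigma}$ for all large $k$, then $\sigma_p(T)\ge\sigma$. If moreover $p\ge1$, then $\sigma_{p'}(T)\ge\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda_kTf=K_k*\widetilde\Lambda_kf$, part (1) follows from \eqref{conv}, Young's inequality, and interpolation with $L^2$.

If $T$ maps $B_p^{s,p}$ into $B_p^{0,p}$, then $\|K_k*f\|_{L^p}\lesssim2^{ks}\|\widetilde\Lambda_kf\|_{L^p}$. Taking for $f$ the Dirac mass times a basis vector gives $\kappa_p(k)\lesssim2^{ks}$. Under the same hypothesis for $p'$, convolution with each entry of $K_k$ has norm $O(2^{ks})$ on $L^{p'}$, hence on $L^p$. Again $\kappa_p(k)\lesssim2^{ks}$.
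\end{proof}

\subsection{A sharp maximal inequality}
For a dyadic cube $P$ put $\mu(P):=\max\{1,-\log_2l(P)\}$. The following estimate is contained in \cite[Lemma 2.3]{Pa}; its homogeneous version is due to Seeger \cite{Se}.

\begin{lemma}\label{sharpmax}
Let $0<q<p<\infty$, and let $\{g_k\}_{k\ge1}$ be a finite sequence in $L^p$ with $\widehat{g_k}$ supported in $\{|\xi|\le2^{k+1}\}$. Then
\begin{equation*}
\|\{g_k\}\|_{L^p(l^q)}\lesssim\Big\|\sup_{P\ni x}\Big(\frac1{|P|}\int_P\sum_{k\ge\mu(P)}|g_k|^q\Big)^{1/q}\Big\|_{L^p(dx)},
\end{equation*}
where $P$ runs over dyadic cubes.
\end{lemma}

\subsection{An integral formula for the multiplier}
For $v\in\Sp$ and $\xi\in\R^n$ define
\begin{equation*}
\gamma(v):=\big(\langle A_jv,v\rangle\big)_{j=1}^n\in\R^n,\qquad Y(\xi,v):=A(\xi)-(\xi\cdot\gamma(v))I.
\end{equation*}
The map $\gamma$ descends to a smooth map on $\C\mathbb P^{N-1}$. Therefore
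\begin{equation}\label{cover}
\gamma(\Sp)\text{ is covered by }O(\lambda^{2N-2})\text{ balls of radius }\lambda^{-1},\qquad\lambda\ge1.
\end{equation}
For a multi-index $\alpha$ and a matrix-valued $c\in L^1(\Sp)$ put
\begin{equation*}
M_\alpha[c](\xi):=\xi^\alpha\int_\Sp c(v)e^{-i\xi\cdot\gamma(v)}dv.
\end{equation*}
The next lemma is the form of Nelson's formula that we need.

\begin{lemma}\label{nelson}
There are a smooth scalar function $w$ and smooth matrix-valued functions $c_\alpha$ on $\Sp$ such that
\begin{equation}\label{formula}
m(\xi)=\int_\Sp w(v)\adj Y(\xi,v)\,e^{-i\xi\cdot\gamma(v)}dv+\sum_{|\alpha|\le N-2}M_\alpha[c_\alpha](\xi).
\end{equation}
In particular, the convolution kernel of $T$ is supported in $\gamma(\Sp)$.
\end{lemma}

\begin{proof}
Let $X$ be a complex matrix and $z>\|X\|$. The Gaussian integral and polar coordinates give
\begin{equation*}
\frac1{\det(z-X)}=\frac1{\pi^N}\int_{\C^N}e^{-\langle(z-X)y,y\rangle}dy=\int_0^\infty e^{-zt}g(t)dt,
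\end{equation*}
where $g(t):=\frac{t^{N-1}}{(N-1)!}\int_\Sp e^{t\langle Xv,v\rangle}dv$. We have $g^{(j)}(0)=0$ for $j\le N-2$, and $\adj(z-X)$ has degree $N-1$ in $z$. So the Laplace transform of $\adj(\partial_t-X)g$ is $(z-X)^{-1}$, and hence $\adj(\partial_t-X)g=e^{tX}$. At $t=1$, Leibniz's rule turns this into
\begin{equation*}
e^X=\frac1{(N-1)!}\int_\Sp\Big(\adj\big(\langle Xv,v\rangle-X\big)+Q\big(X,\langle Xv,v\rangle\big)\Big)e^{\langle Xv,v\rangle}dv,
\end{equation*}
where $Q$ is a matrix-valued polynomial of total degree at most $N-2$. Take $X=-iA(\xi)+B$ and collect powers of $\xi$. This gives \eqref{formula} with $w(v)=i^{N-1}e^{\langle Bv,v\rangle}/(N-1)!$.
\end{proof}

\begin{lemma}\label{piece}
Let $\lambda=2^k$ and $\widehat H=M_\alpha[c]\widehat{\phi_k}$. For every $J>0$,
\begin{equation}\label{pointwise}
|H(x)|\lesssim_J\lambda^{n+|\alpha|}\int_\Sp\frac{|c(v)|}{(1+\lambda|x-\gamma(v)|)^J}dv.
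\end{equation}
If $0<p\le1$ and $\gamma(\{c\ne0\})$ is covered by $L$ balls of radius $\lambda^{-1}$, then
\begin{equation}\label{pnorm}
\lambda^{n(1/p-1)}\|H\|_{L^p}\lesssim\lambda^{|\alpha|}L^{1/p-1}\|c\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
The identity $H(x)=\int_\Sp c(v)\,((-i\partial)^\alpha\phi_k)(x-\gamma(v))dv$ gives \eqref{pointwise}. Split $c$ into disjointly supported functions $c_1,\dots,c_L$, one for each ball. By \eqref{pointwise} with $J>n/p$,
\begin{equation*}
\|H\|_{L^p}^p\lesssim\lambda^{(n+|\alpha|)p-n}\sum_i\|c_i\|_{L^1}^p\le\lambda^{(n+|\alpha|)p-n}L^{1-p}\|c\|_{L^1}^p.\qedhere
\end{equation*}
\end{proof}

\subsection{Hessians of eigenvalues}
For $v\in\Sp$ consider the real-linear map
\begin{equation*}
L_v:\R^n\to v^\perp\subset\C^N,\qquad L_v\xi:=Y(\xi,v)v.
\end{equation*}
The gradient of $\xi\cdot\gamma$ on $\Sp$ at $v$ is $2L_v\xi$, and it vanishes exactly when $v$ is an eigenvector of $A(\xi)$.

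Let $\tau(\xi)$ be an eigenvalue of locally constant multiplicity, with a smooth unit eigenvector $v=v(\xi)$. Differentiation gives $\partial_\eta\tau=\eta\cdot\gamma(v)$ and $(\tau-A(\xi))\partial_\eta v=L_v\eta$. Consequently
\begin{equation}\label{hessian}
\partial_\eta^2\tau=2\big\langle(\tau-A(\xi))^{-1}L_v\eta,\,L_v\eta\big\rangle,
\end{equation}
with the inverse taken on the range of $\tau-A(\xi)$. For a real system $v$ can be chosen real, and then $L_v$ has rank at most $N-1$. Hence every real system has $r\le N-1$.

\section{\textbf{Proof of Theorem \ref{herm}}}\label{secherm}

\subsection{Besov spaces}
By Lemma \ref{nelson}, $m$ is a finite sum of terms $M_\alpha[c]$ with $|\alpha|\le N-1$ and $c$ bounded. For $0<p\le1$, \eqref{cover} and \eqref{pnorm} give
\begin{equation*}
\kappa_p(k)\lesssim2^{k(N-1)}2^{k(2N-2)(1/p-1)}=2^{k(2N-2)\delta_p}.
\end{equation*}
Assertion (1) follows from Lemma \ref{reduction} (1).

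\subsection{Triebel-Lizorkin spaces}
We claim that for every dyadic cube $P$,
\begin{equation}\label{average}
\frac1{|P|}\int_P|Tg|\lesssim2^{\mu(P)(N-1)}\|g\|_{L^\infty}.
\end{equation}
After subdividing $P$ we may assume $l(P)\le1/2$. Let $\Omega:=3P-\gamma(\Sp)$, where $3P$ is the concentric triple of $P$. By Lemma \ref{nelson}, $Tg=T(g1_\Omega)$ on $P$. By \eqref{cover}, $|\Omega|\lesssim2^{\mu(P)(2N-2)}|P|$. The Cauchy-Schwarz inequality and the $L^2$ bound for $T$ now give \eqref{average}.

Let $2<p<\infty$, so that $\sigma=(N-1)(1-2/p)>0$. For $j\ge0$ and a sequence $h=\{h_k\}_{k\ge1}$ define
\begin{equation*}
U_jh(x):=\sup_{P\ni x}\frac1{|P|}\int_P\big|T\Lambda_{\mu(P)+j}h_{\mu(P)+j}\big|.
\end{equation*}
This is at most the Hardy-Littlewood maximal function of $(\sum_k|T\Lambda_kh_k|^2)^{1/2}$. Hence $\|U_jh\|_{L^2}\lesssim\|h\|_{l^2(L^2)}$. By \eqref{average},
\begin{equation*}
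\|U_jh\|_{L^\infty}\lesssim2^{-j(N-1)}\sup_k2^{k(N-1)}\|h_k\|_{L^\infty}.
\end{equation*}
We linearize the supremum and the absolute value and apply complex interpolation. This yields
\begin{equation*}
\|U_jh\|_{L^p}\lesssim2^{-j\sigma}\|\{2^{k\sigma}h_k\}\|_{l^p(L^p)}.
\end{equation*}
In (2) we may assume $q\le1$. Take $h_k=2^{ks}\widetilde\Lambda_kf$, first for finitely many $k$ and then in general by monotone convergence. Lemma \ref{sharpmax}, H\"older's inequality on each cube, and Minkowski's inequality in $L^{p/q}$ give
\begin{equation*}
\|\{2^{ks}\Lambda_kTf\}_{k\ge1}\|_{L^p(l^q)}\lesssim\Big(\sum_{j\ge0}\|U_jh\|_{L^p}^q\Big)^{1/q}\lesssim\|f\|_{F_p^{s+\sigma,p}}.
\end{equation*}
The term $k=0$ is controlled because $K_0\in L^1$. This proves (2).

The adjoint $T^*$ is the solution operator for the coefficients $-A_j$ and $B^*$. For $1<p<2$ and Schwartz $g$, part (2) therefore gives
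\begin{equation*}
|(Tf,g)|\lesssim\|f\|_{F_p^{s+\sigma,\infty}}\|T^*g\|_{F_{p'}^{-s-\sigma,1}}\lesssim\|f\|_{F_p^{s+\sigma,\infty}}\|g\|_{F_{p'}^{-s,p'}},
\end{equation*}
which proves (3). The Sobolev estimate follows from $L^p_s=F_p^{s,2}$. \qed

\section{\textbf{Proof of Theorem \ref{real}}}\label{secreal}

In this section the $A_j$ are real. Write $v\in\Sp$ as $v=a+ib$ with $a,b\in\R^N$, and put
\begin{equation*}
\Delta(v):=|a\wedge b|=\big(|a|^2|b|^2-(a\cdot b)^2\big)^{1/2}\in[0,1/2].
\end{equation*}
This function is Lipschitz, is smooth where it is positive, and is invariant under $v\mapsto e^{i\theta}v$. It vanishes exactly at the complex multiples of real vectors.

\subsection{Integration by parts}
An eigenvector of a real matrix with $\Delta(v)>0$ belongs to a multiple eigenvalue. So $\adj Y$ vanishes at every critical point of the phase in \eqref{formula} where $\Delta>0$. The next lemma turns this into the gain of one power of $\xi$.

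\begin{lemma}\label{parts}
Let $0<\epsilon\le1$. Suppose $\chi\in C^\infty(\Sp)$ is supported in $\{\Delta\ge\epsilon/2\}$ and $|\chi|+\epsilon|\nabla\chi|\lesssim1$. Then
\begin{equation*}
\int_\Sp\chi(v)w(v)\adj Y(\xi,v)\,e^{-i\xi\cdot\gamma(v)}dv=\sum_{|\alpha|=N-2}M_\alpha[c'_\alpha](\xi),
\end{equation*}
where the $c'_\alpha$ vanish outside the support of $\chi$ and $|c'_\alpha|\lesssim\epsilon^{-2}$.
\end{lemma}

\begin{proof}
We work on $\{\Delta>0\}$. Let $W$ be the $N\times2$ matrix with columns $a,b$. Put $W^+:=(W^TW)^{-1}W^T$, and let $\Pi:=WW^+$ be the orthogonal projection onto the span of $a$ and $b$. The singular values of $W$ are at most $1$ and have product $\Delta$, so $\|W^+\|\le\Delta^{-1}$. The identities
\begin{align*}
dW^+&=-W^+(dW)W^++W^+(W^+)^T(dW)^T(I-\Pi),\\
d\Pi&=(I-\Pi)(dW)W^++\big((I-\Pi)(dW)W^+\big)^T
\end{align*}
show that $|\nabla W^+|\lesssim\Delta^{-2}$ and $|\nabla\Pi|\lesssim\Delta^{-1}$.

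Write $Y=Y(\xi,v)$. The matrix $Y-Y\Pi$ has rank at most $N-2$, so its adjugate is zero. With $D\adj$ denoting the differential of the polynomial map $\adj$, it follows that
\begin{equation}\label{division}
\adj Y=\int_0^1(D\adj)(Y-tY\Pi)\big[(YW)W^+\big]dt.
\end{equation}
Let $Z_1,\dots,Z_{2N}$ be the tangential projections to $\Sp$ of the coordinate vector fields of $\R^{2N}$. Since $Y$ is real, the gradient of $\xi\cdot\gamma$ on $\Sp$ is $2(Ya,Yb)$. Hence the entries of $YW$ are the numbers $\frac12Z_j(\xi\cdot\gamma)$, and \eqref{division} takes the form
\begin{equation*}
\adj Y=\sum_{j=1}^{2N}Z_j(\xi\cdot\gamma)\,R_j(\xi,v).
\end{equation*}
Here $R_j$ is a homogeneous polynomial of degree $N-2$ in $\xi$. Its coefficients are $O(\Delta^{-1})$ and their gradients are $O(\Delta^{-2})$.

Since $Z_j(\xi\cdot\gamma)e^{-i\xi\cdot\gamma}=iZ_j(e^{-i\xi\cdot\gamma})$, the integral in the lemma equals
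\begin{equation*}
-i\sum_j\int_\Sp\big(Z_j+\operatorname{div}Z_j\big)(\chi wR_j)\,e^{-i\xi\cdot\gamma}dv.
\end{equation*}
This has the required form.
\end{proof}

\subsection{A neighborhood of the real vectors}

\begin{lemma}\label{near}
Let $0<\epsilon\le2$. The set $\{\Delta\le\epsilon\}$ has measure $O(\epsilon^{N-1})$. If $\lambda\ge1$ and $\epsilon\ge\lambda^{-1/2}$, its image under $\gamma$ is covered by $O((\lambda\epsilon)^{2N-2})$ balls of radius $\lambda^{-1}$.
\end{lemma}

\begin{proof}
If $\Delta(v)\le\epsilon$, then one of $a,b$ has length at least $1/\sqrt2$, and the other lies within $\sqrt2\epsilon$ of the line it spans. Fubini's theorem in the unit ball of $\R^{2N}$ gives the first assertion.

For the second, multiply $v$ by a unimodular number so that $\sum_jv_j^2\ge0$. Then $a\perp b$ and $|b|\le|a|$, so $|b|\le\sqrt2\epsilon$. With $e:=a/|a|$ and $\Gamma(y):=(A_jy\cdot y)_{j=1}^n$ we have
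\begin{equation*}
\gamma(v)=\Gamma(a)+\Gamma(b)=(1-|b|^2)\Gamma(e)+\Gamma(b).
\end{equation*}
Cover $S^{N-1}$ by finitely many patches on which $e^\perp$ has a smooth orthonormal frame, and let $\beta\in\R^{N-1}$ be the coordinates of $b$ in that frame. The right side has Lipschitz constant $O(1)$ in $e$ and $O(\epsilon)$ in $\beta$. So it suffices to take a $c\lambda^{-1}$-net for $e$ and a $c(\lambda\epsilon)^{-1}$-net for $\beta$, with $c$ small. Together they have $O(\lambda^{N-1}(\lambda\epsilon^2)^{N-1})$ points.
\end{proof}

\subsection{Summation}
Let $0<p\le1$, $\lambda=2^k$, and $\epsilon_j:=2^j\lambda^{-1/2}$ for $j\ge0$. Choose a smooth partition of unity $\{\chi_j\}$ on $\Sp$, consisting of functions of $\Delta$, with $|\chi_j|+\epsilon_j|\nabla\chi_j|\lesssim1$. We require $\chi_0$ to be supported in $\{\Delta\le2\epsilon_0\}$, and $\chi_j$ in $\{\epsilon_j/2\le\Delta\le2\epsilon_j\}$ for $j\ge1$. Only indices with $\epsilon_j\le1$ occur. Insert the partition in the first term of \eqref{formula}, and use \eqref{pnorm} to estimate each contribution to $\kappa_p(k)$.

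By Lemma \ref{near}, the term $j=0$ contributes at most a constant times
\begin{equation*}
\lambda^{N-1}\epsilon_0^{N-1}(\lambda\epsilon_0)^{(2N-2)(1/p-1)}=\lambda^{(N-1)\delta_p}.
\end{equation*}
By Lemmas \ref{parts} and \ref{near}, a term $j\ge1$ contributes at most a constant times
\begin{equation}\label{shell}
\lambda^{N-2}\epsilon_j^{N-3}(\lambda\epsilon_j)^{(2N-2)(1/p-1)}=\lambda^{(2N-2)\delta_p-1}\epsilon_j^{(2N-2)\delta_p-2}.
\end{equation}
By \eqref{cover}, the remaining terms of \eqref{formula} contribute $O(\lambda^{(2N-2)\delta_p-1})$.

The right side of \eqref{shell} is geometric in $j$. It equals $\lambda^{(N-1)\delta_p}$ at $\epsilon_j=\lambda^{-1/2}$ and $\lambda^{(2N-2)\delta_p-1}$ at $\epsilon_j=1$. Therefore
\begin{equation*}
\kappa_p(k)\lesssim\begin{cases}2^{k\omega_N(p)}&\text{if }(N-1)\delta_p\ne1,\\(1+k)2^{k\omega_N(p)}&\text{if }(N-1)\delta_p=1.\end{cases}
\end{equation*}
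We have $\omega_N(1)=N-2$ for $N\ge4$ and $\omega_N(1)=(N-1)/2$ for $N\le3$. So Lemma \ref{reduction} (1) gives the three assertions on Besov spaces.

Finally, let $N\ge4$ and apply Lemma \ref{parts} to a dyadic partition of all of $\{\Delta>0\}$, a set of full measure. The densities belonging to $\Delta\approx\epsilon$ have $L^1$ norm $O(\epsilon^{N-3})$, which is summable over dyadic $\epsilon\le1$. Thus $m$ is a finite sum of terms $M_\alpha[c]$ with $|\alpha|\le N-2$ and $c\in L^1(\Sp)$. This proves the last assertion. \qed

\section{\textbf{Proof of Theorems \ref{sharpherm} and \ref{sharpreal}}}\label{secsharp}

Let $B=0$, $n\ge2N-1$, and $\lambda=2^k$. The upper bounds follow from Theorems \ref{herm} and \ref{real}. By Lemma \ref{reduction} (2), it remains to compute $r$ and to bound $\kappa_p(k)$ from below for $0<p\le2$ and large $k$. We use the inequality $\|G\|_{L^2}^2\le\|G\|_{L^p}^p\|G\|_{L^\infty}^{2-p}$ in the form
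\begin{equation}\label{holder}
\|G\|_{L^2}^2\gtrsim\lambda^{n-c},\quad\|G\|_{L^\infty}\lesssim\lambda^{n-d}\quad\Longrightarrow\quad\lambda^{n(1/p-1)}\|G\|_{L^p}\gtrsim\lambda^{2d\delta_p-c/p}.
\end{equation}

\subsection{Generic systems}
Let $e_1,\dots,e_N$ be the standard basis of $\C^N$. We consider three choices of a class of matrices, a vector $v_0$, and integers $\rho,\nu$:
\begin{enumerate}
\item[(i)] Hermitian matrices, $v_0=e_1$, $\rho=2N-2$, $\nu=1$;
\item[(ii)] real symmetric matrices, $v_0=e_1$, $\rho=N-1$, $\nu=1$;
\item[(iii)] real symmetric matrices, $v_0=(e_1+ie_2)/\sqrt2$, $\rho=2N-2$, $\nu=2$.
\end{enumerate}

\begin{lemma}\label{generic}
In each case, almost every $n$-tuple has the following two properties. The restriction of $L_{v_0}$ to the first $\rho$ coordinates is injective. There is a unit vector $\xi_0$ such that $v_0$ is an eigenvector of $A(\xi_0)$ for an eigenvalue $\tau_0$ of multiplicity exactly $\nu$.
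\end{lemma}

\begin{proof}
Put $\ell(X):=Xv_0-\langle Xv_0,v_0\rangle v_0$, so that $L_{v_0}=\ell\circ A$. In (i) and (ii), $\ell(X)$ records the entries $X_{j1}$ with $j\ge2$. In (iii) it records $X_{11}-X_{22}$, $X_{12}$, and the entries $X_{j1},X_{j2}$ with $j\ge3$. So $\ell$ has real rank $\rho$, and its kernel consists of the matrices $\tau I_\nu\oplus X'$.

For almost every tuple, $\ell(A_1),\dots,\ell(A_\rho)$ form a basis of the range of $\ell$. There are then unique real $t_j$ such that $A_{\rho+1}-\sum_{j\le\rho}t_jA_j$ has the form $\tau I_\nu\oplus X'$. Adding $0_\nu\oplus tI_{N-\nu}$ to $A_{\rho+1}$ leaves the $t_j$ and $\tau$ unchanged and shifts the spectrum of $X'$ by $t$. By Fubini's theorem, $\tau$ is not an eigenvalue of $X'$ for almost every tuple. Let $\xi_0$ be the normalization of $(-t_1,\dots,-t_\rho,1,0,\dots,0)$.
\end{proof}

\subsection{Simple eigenvalues}
This is Brenner's lower bound, which we prove here in order to include $p<1$. In cases (i) and (ii) there is a simple eigenvalue $\tau(\xi)$ on a conic neighborhood of $\xi_0$, with eigenprojection $\mathcal P(\xi)$. By \eqref{hessian} its Hessian at $\xi_0$ has rank $\rho$. In particular $r=N-1$ in case (ii).

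Let $\psi\in C_c^\infty$ be nonzero and supported close to $\xi_0$, and define
\begin{equation*}
\widehat G(\xi):=e^{-i\tau(\xi)}\psi(\xi/\lambda)=\tr\Big(\widehat{K_k}(\xi)\,\big(\psi\mathcal P/\widehat\phi\,\big)(\xi/\lambda)\Big).
\end{equation*}
Then $\|G\|_{L^p}\lesssim\|K_k\|_{L^p}$ by \eqref{conv} or Young's inequality, and $\|G\|_{L^2}^2\approx\lambda^n$. Stationary phase in $\rho$ variables gives $\|G\|_{L^\infty}\lesssim\lambda^{n-\rho/2}$. By \eqref{holder}, $\kappa_p(k)\gtrsim\lambda^{\rho\delta_p}$. This proves Theorem \ref{sharpherm}, and the bound $(N-1)\delta_p$ in Theorem \ref{sharpreal}.

\subsection{Double eigenvalues}
Assume that the system is real and has the properties of Lemma \ref{generic} in case (iii). The system \eqref{example} has them, with $\xi_0=(0,\dots,0,1)$. We will find $\chi\in C_c^\infty(\R^n)$ such that, for large $k$,
\begin{align}
\|\chi K_k\|_{L^\infty}&\lesssim\lambda^{n-N},\label{sup}\\
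\|\chi K_k\|_{L^2}^2&\gtrsim\lambda^{n-2}.\label{mass}
\end{align}
Then \eqref{holder} gives $\kappa_p(k)\gtrsim\lambda^{2N\delta_p-2/p}=\lambda^{(2N-2)\delta_p-1}$, which is the remaining assertion.

\subsubsection{The set of crossings}
For $\xi$ near $\xi_0$, the matrix $A(\xi)$ has exactly two eigenvalues near $\tau_0$, counted with multiplicity. Let $F(\xi)$ be a real $N\times2$ matrix, smooth in $\xi$, whose columns are an orthonormal basis of the corresponding spectral subspace, with $F(\xi_0)=(e_1\ e_2)$. Put $h(\xi):=F(\xi)^TA(\xi)F(\xi)$. Let $\Sigma$ be the set of $\zeta$ near $\xi_0$ at which $h(\zeta)$ is a scalar matrix $\tau(\zeta)I$.

For $\zeta\in\Sigma$ we have $A(\zeta)F(\zeta)=\tau(\zeta)F(\zeta)$. Since $F^TF=I$, the terms containing $dF$ cancel when $h$ is differentiated at $\zeta$, and
\begin{equation}\label{dh}
dh(\zeta)\eta=F(\zeta)^TA(\eta)F(\zeta)=:A_\zeta(\eta).
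\end{equation}
The traceless part of $A_{\xi_0}(\eta)$ runs through all traceless real symmetric $2\times2$ matrices, because $X_{11}-X_{22}$ and $X_{12}$ are among the components of $\ell(X)$. After shrinking the neighborhood, the same holds for every $\zeta\in\Sigma$. So $\Sigma$ is a smooth manifold of dimension $n-2$. We may also assume that $\widehat\phi\ne0$ on $\Sigma$.

\subsubsection{Proof of \eqref{sup}}
The map $\gamma':=(\gamma_1,\dots,\gamma_{2N-2}):\C\mathbb P^{N-1}\to\R^{2N-2}$ is a local diffeomorphism at $v_0$, since its components have independent gradients $2\ell(A_j)$. By Sard's theorem there is $v_1\in\Sp$, as close to $v_0$ as we wish, such that $\gamma'(v_1)$ is a regular value.

The map $L_v$ has constant rank $2N-2$ near $v_0$, so its kernel varies continuously. Thus $v_1$ is an eigenvector of $A(\xi_1)$ for some $\xi_1$ near $\xi_0$, with eigenvalue near $\tau_0$. The vector $\overline{v_1}$ is a second, independent eigenvector for the same eigenvalue. Therefore $\xi_1\in\Sigma$.

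Put $x_1:=\gamma(v_1)$ and let $U$ be a small ball centered at $x_1$. The image of $dv$ under $\gamma'$ has bounded density near a regular value, so
\begin{equation}\label{density}
\big|\{v\in\Sp:|\gamma(v)-x|\le t\}\big|\lesssim t^{2N-2},\qquad x\in U,\ t>0.
\end{equation}
Every $v$ with $\Delta(v)=0$ is a critical point of $\gamma'$, because $L_v$ then has rank at most $N-1$. By compactness, we may choose $U$ and $\epsilon>0$ so that $\gamma(\{\Delta\le\epsilon\})$ has positive distance from $U$.

Apply Lemma \ref{parts} with a fixed cutoff equal to $1$ on $\{\Delta\ge\epsilon\}$. Then \eqref{formula} expresses $m$ as a finite sum of terms $M_\alpha[c]$ with $c$ bounded. In each term, either $c$ is supported in $\{\Delta\le\epsilon\}$ or $|\alpha|\le N-2$. By \eqref{pointwise}, terms of the first kind contribute $O(\lambda^{-J})$ to $K_k$ on $U$, for every $J$. By \eqref{pointwise} and \eqref{density}, terms of the second kind contribute
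\begin{equation*}
O\big(\lambda^{n+N-2}\lambda^{-(2N-2)}\big)=O(\lambda^{n-N}).
\end{equation*}
So \eqref{sup} holds for every $\chi\in C_c^\infty(U)$. We fix such a $\chi$ equal to $1$ near $x_1$.

\subsubsection{Proof of \eqref{mass}}
Let $\zeta\in\Sigma$ be near $\xi_1$, let $\eta$ stay in a bounded set, and put $\xi=\zeta+\eta/\lambda$. Then $F(\xi)^Tm(\lambda\xi)F(\xi)=e^{-i\lambda h(\xi)}$. We also have $F(\xi)=F(\zeta)+O(\lambda^{-1})$ and, by \eqref{dh}, $\lambda h(\xi)=\lambda\tau(\zeta)I+A_\zeta(\eta)+O(\lambda^{-1})$. Hence
\begin{equation}\label{localization}
e^{i\lambda\tau(\zeta)}F(\zeta)^Tm(\lambda\zeta+\eta)F(\zeta)=e^{-iA_\zeta(\eta)}+O(\lambda^{-1}).
\end{equation}
Define the distribution $E_\zeta$ by $\widehat{E_\zeta}(\eta)=e^{-iA_\zeta(\eta)}$. We have
\begin{equation*}
\widehat{\chi K_k}(\lambda\zeta+\eta)=(2\pi)^{-n}\int\widehat\chi(\eta-\eta')\,m(\lambda\zeta+\eta')\,\widehat\phi(\zeta+\eta'/\lambda)\,d\eta'.
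\end{equation*}
Since $m$ is bounded and $\widehat\chi$ is integrable, \eqref{localization} shows that
\begin{equation}\label{limit}
e^{i\lambda\tau(\zeta)}F(\zeta)^T\,\widehat{\chi K_k}(\lambda\zeta+\eta)\,F(\zeta)\longrightarrow\widehat\phi(\zeta)\,\widehat{\chi E_\zeta}(\eta)\qquad(k\to\infty).
\end{equation}
The convergence is locally uniform in $(\zeta,\eta)\in\Sigma\times\R^n$, and the limit is continuous.

We claim that $\chi E_{\xi_1}\ne0$. There are $y_0,y_1,y_2\in\R^n$, with $y_1,y_2$ linearly independent, such that
\begin{equation*}
A_{\xi_1}(\eta)=(\eta\cdot y_0)I+\begin{pmatrix}\eta\cdot y_1&\eta\cdot y_2\\\eta\cdot y_2&-\eta\cdot y_1\end{pmatrix}.
\end{equation*}
Thus $\tr\widehat{E_{\xi_1}}(\eta)=2e^{-i\eta\cdot y_0}\cos\big|(\eta\cdot y_1,\eta\cdot y_2)\big|$. This means that $\tr E_{\xi_1}$ is the push-forward, under the embedding $z\mapsto y_0+z_1y_1+z_2y_2$, of the distribution on $\R^2$ with Fourier transform $2\cos|\cdot|$. By Poisson's formula for the planar wave equation, that distribution equals $-\pi^{-1}(1-|z|^2)^{-3/2}$ for $|z|<1$. So the support of $E_{\xi_1}$ contains the image of the closed unit disc.

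Now $v_1=F(\xi_1)u$ for a unit vector $u\in\C^2$, and
\begin{equation*}
x_1=\gamma(v_1)=y_0+(|u_1|^2-|u_2|^2)y_1+2\operatorname{Re}(u_1\overline{u_2})\,y_2
\end{equation*}
lies in that image. As $\chi=1$ near $x_1$, the claim follows.

Consequently there are a neighborhood $\Sigma'$ of $\xi_1$ in $\Sigma$ and a ball $V\subset\R^n$ such that the limit in \eqref{limit} is bounded away from zero on $\Sigma'\times V$. For large $k$ we then have $|\widehat{\chi K_k}|\gtrsim1$ on $\lambda\Sigma'+V$. Since $\Sigma'$ has dimension $n-2$, this set contains at least a constant times $\lambda^{n-2}$ disjoint translates of $V$. Plancherel's theorem gives \eqref{mass}, and the proof of Theorem \ref{sharpreal} is complete. \qed

\end{document}
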